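\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{exmp}{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\eq}{^{\textup{eq}}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\code}[1]{\lceil #1\rceil}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\scl}{scl}
\DeclareMathOperator{\Aut}{Aut}
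\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Ar}{Ar}

\title{Imaginaries in Beautiful Pairs of Valued and O-minimal Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $T_P$ be the theory of a proper stably embedded elementary pair of algebraically closed, real closed or $p$-adically closed valued fields, or of o-minimal fields. These are the beautiful pairs of Cubides Kovacsics, Hils and Ye, and the tame pairs of van den Dries and Lewenberg.

We classify the imaginaries of all these theories. Each imaginary is interdefinable with an orbit of the $P$-points of a definable groupoid, acting freely on a set interpretable in the large field with at most three further valuations named. In tame pairs, homogeneous torsors of torsion-free groups suffice. This extends Pillay's description of imaginaries in pairs of algebraically closed fields to ordered and valued fields.
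\end{abstract}
\maketitle

\section*{Introduction}
Passing from a theory to its beautiful pairs \cite{Poi} usually creates new imaginaries. For stable theories without the finite cover property, Pillay and Vassiliev \cite{PV} showed that this happens exactly when an infinite group is interpretable. For algebraically closed fields, Pillay \cite{Pil} found all the new imaginaries: up to interalgebraicity they are the orbits $G(P)*a$ of algebraic groups over the small field. Boxall \cite{Box} improved this to weak elimination. Zhu \cite{Zhu1} proved that $G$ is unique up to isogeny and used this to compute forking between imaginaries. Zhu also obtained a geometric elimination for lovely pairs of pseudofinite fields \cite{Zhu2}. These results all concern stable or simple theories.

Beautiful pairs also exist for ordered and valued fields. For o-minimal fields they are the tame pairs of van den Dries and Lewenberg \cite{DL}. For valued fields they were introduced by Cubides Kovacsics, Hils and Ye \cite{CHY}. They govern spaces of definable types, such as the stable completion of Hrushovski and Loeser \cite{HL} and the model-theoretic version of Huber's analytification. To our knowledge, the imaginaries have not been classified in any of these pairs.

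There are two evident sources of new imaginaries. First, the pair may define new valuations on the large field, for instance by taking the convex hull of $P$. We name these valuations, of which there are at most three, and write $T$ for the resulting theory \emph{without} the predicate. Second, a set interpretable in $T$ can be divided by a free action of the $P$-points of a definable groupoid. We call such quotients \emph{orbit sorts} (Definition~\ref{D:orbit}). We prove that nothing else occurs.

\begin{maintheorem}\label{T:A}
Let $T_P$ be the theory of a proper stably embedded elementary pair of models of $\mathrm{ACVF}$ (in any characteristic), of $\mathrm{RCVF}$, or of $\mathrm{Th}(\mathbb Q_p)$. Then every imaginary of $T_P$ is interdefinable with an element of an orbit sort.
\end{maintheorem}

No parameters are added, and the conclusion is interdefinability. For the pair attached to the stably dominated types of $\mathrm{ACVF}$ there is no new valuation, so the groupoids and the sets they act on lie in the geometric sorts of \cite{HHM}. Proposition~\ref{P:modules} gives explicit sorts for the other pairs of $\mathrm{ACVF}$. For tame pairs we obtain homogeneous torsors as in \cite{Zhu1}, with a strong restriction on the groups.

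\begin{maintheorem}\label{T:B}
Let $T_P$ be the theory of tame pairs of an o-minimal expansion of a real closed field. Then every imaginary $e$ is interdefinable with the code of an orbit $G(P)*x$. Here $x$ is an imaginary of $T$, and $G$ is a torsion-free group definable in $P$ which acts freely on the orbit by a map definable in $T$ over $P$. All elements of the orbit have the same type over $eP$.
\end{maintheorem}

For pure real closed fields $T$ is $\mathrm{RCVF}$, so $x$ can be taken in the geometric sorts \cite{Mel}.

The proof uses no forking. It starts from Hrushovski's method of eliminating imaginaries through definable types \cite{Hr14,Joh}. The new point is to work with types definable in the reduct $T$ which determine a whole elementary extension of the pair, and whose canonical base is allowed to move in a family parametrized by $P$. We show that such extensions can be composed. This reduces the problem to sets in one variable. Schlichting's theorem then removes the finite ambiguities, and the groupoid arises as a binding groupoid, in the manner of \cite{Hr12}.

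Section~1 fixes the setting and recalls what is known about these pairs. Section~2 defines orbit sorts and proves the reduction to one variable. Section~3 treats valued fields and Section~4 treats tame pairs.

\section{Preliminaries}
Let $T_0$ be a complete theory in a one-sorted language $L_0$, of one of two kinds:
\begin{itemize}
\item[(V)] a completion of $\mathrm{ACVF}$, the theory $\mathrm{RCVF}$, or $\mathrm{Th}(\mathbb Q_p)$;
\item[(O)] an o-minimal expansion of the theory of real closed fields.
\end{itemize}

\subsection{Stably Embedded Pairs}
A \textbf{stably embedded pair} is a structure $(K,P)$ with $P\prec K\models T_0$ and $P\neq K$, such that every type over $P$ realized in $K$ is definable. In case (O) these are the tame pairs, by \cite{MS}.

In case (V), let $v_0$, $\OO_0$, $\mm_0$ be the given valuation, its ring and its maximal ideal. The pair defines a chain of valuation rings
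\begin{equation}\label{eq:chain}
\OO_{-1}\subseteq\OO_0\subseteq\OO_1\subseteq\OO_2\subseteq K .
\end{equation}
Here $\OO_2:=P\cdot\OO_0$ and $\OO_1:=\{x\mid x(\mm_0\cap P)\subseteq\mm_0\}$. These are the coarsenings of $v_0$ by the convex hull of $v_0P$ and by the group of values infinitesimal with respect to $v_0P$. The ring $\OO_{-1}$ is the convex hull of $\OO_0\cap P$ if $K$ is real closed, and is $\OO_0$ otherwise. We write $v_i$ and $\mm_i$ for the valuation and the maximal ideal of $\OO_i$. Let $L$ be $L_0$ with predicates for these rings.

In case (O), let $\OO$ be the convex hull of $P$, with maximal ideal $\mm$, and let $L:=L_0\cup\{\OO\}$. Tameness means that $\OO=P\oplus\mm$.

In both cases we fix a stably embedded pair. We let $T$ be its $L$-theory and $T_P$ its theory in $L_P:=L\cup\{P\}$.

\subsection{Notation}
The field sort is denoted by $K$. For $M\models T_P$, we write $M\eq$ for the set of all imaginaries and $M^L$ for the set of imaginaries of the $L$-reduct. We identify a finite tuple from $M^L$ with an element of $M^L$.
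\begin{itemize}
\item The symbols $\tp$, $\dcl$, $\acl$ refer to $T\eq$. With a subscript $P$ they refer to $T_P\eq$.
\item $\gen A$ is the set of real elements of $\acl(A)$.
\item Definable sets, conjugates, automorphisms and $\prec$ refer to $L_P$, unless another language is named. The code $\code X$ of an $L$-definable set is taken in $M^L$.
\item $\MM$ is a sufficiently saturated and strongly homogeneous model of $T_P$, and $P$ alone stands for $P(\MM)$. We will also use elementary extensions of $\MM$.
\end{itemize}

\subsection{Properties of the Pairs}
\begin{fact}[\cite{CD,CY,CHY}]\label{F:V}
In case \textup{(V)}, the stably embedded pairs form an elementary class, and the following hold.
\begin{enumerate}
\item The extension $K/P$ is \textbf{separated}: each finite-dimensional $P$-subspace of $K$ has a basis $(e_i)$ with $v_0(\sum p_ie_i)=\min v_0(p_ie_i)$ for all $p_i\in P$.
\item The theory of the pair is determined by $T_0$ and three alternatives: whether the residue field extension is proper, whether $\OO_0=\OO_1$, and whether $\OO_2=K$.
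\item $P$ is stably embedded, and its induced structure is its $L_0$-structure.
\item Let $(K,P)\subseteq(K',P')$ be elementarily equivalent stably embedded pairs with $K\prec_{L_0}K'$. If $\tp_{L_0}(K/P')$ is definable over $P$, then the inclusion is elementary.
\end{enumerate}
\end{fact}

The next fact is standard. It follows from elimination of field quantifiers relative to the value group, together with quantifier elimination for divisible ordered groups and $\mathbb Z$-groups with finitely many convex subgroups named.

\begin{fact}\label{F:QE}
In case \textup{(V)}, $T$ eliminates quantifiers in the ring language with the divisibility relations of the $\OO_i$ and predicates for the $n$-th powers. A relatively algebraically closed subfield of a model, in which the same inclusions of \eqref{eq:chain} are proper, is an $L$-elementary substructure.
\end{fact}

\begin{fact}[\cite{DL,vdD}]\label{F:O}
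In case \textup{(O)}, the models of $T$ are the models of $T_0$ with a proper subring which is the convex hull of an elementary substructure. The theory $T$ is weakly o-minimal and eliminates quantifiers relative to $T_0$. All tame pairs are elementarily equivalent, and an inclusion $(K,\OO,P)\subseteq(K',\OO',P')$ of tame pairs with $K\prec_{L_0}K'$ is elementary. The predicate $P$ is stably embedded, and its induced structure is its $L_0$-structure.
\end{fact}

By quantifier elimination, if $A$ is real then $\gen A$ is its algebraic closure in the sense of $L_0$.

In case (V), call a finite real tuple \textbf{full} if it contains a witness for each proper inclusion in \eqref{eq:chain}, and also a witness for the properness of the residue field extension if that extension is proper. In case (O), call it full if it contains an element outside $\OO$. For tuples of a given length, fullness is an $\emptyset$-definable condition.

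\begin{lemma}\label{L:full}
Let $M\models T_P$, let $A\subseteq M$ contain a full tuple, and put $F:=\gen{AP(M)}$. Then $F\prec M$. Real tuples of $M$ with the same $L$-type over $F$ have the same $L_P$-type over $F$.
\end{lemma}
\begin{proof}
The pair $(F,P(M))$ is stably embedded, and the valuation rings it defines are the traces of those of $M$. By fullness it has the same theory as $M$. So Fact~\ref{F:V}(4) or Fact~\ref{F:O} applies. If $\tp(a/F)=\tp(a'/F)$, there is an $L$-isomorphism $\gen{Fa}\to\gen{Fa'}$ over $F$ taking $a$ to $a'$. It fixes $P(M)$, so it is an isomorphism between elementary substructures of $M$.
\end{proof}

\subsection{Cuts and Commensurable Subgroups}
A cut $\kappa$ of a linear order is a \textbf{left limit} of a set $\CC$ of cuts if for every element $\gamma<\kappa$ there is $\kappa'\in\CC$ with $\gamma<\kappa'<\kappa$. Right limits are defined symmetrically.

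\begin{lemma}\label{L:cuts}
Let $\Lambda$ be an $\emptyset$-definable linear order in $\MM\eq$ and let $F\prec\MM$. Let $\CC$ be a set of cuts of $\Lambda$ which contains $\pm\infty$ and is the union of at most $|T|$ sets $\CC_j$. Assume that:
\begin{enumerate}
\item two elements not separated by a member of $\CC$ have the same $L_P$-type over $F$;
\item every definable cut which is a left or right limit of some $\CC_j$ lies in $\CC$.
\end{enumerate}
Then the two ends of each convex component of an $F$-definable set $X\subseteq\Lambda$ lie in $\CC$.
\end{lemma}
\begin{proof}
Let $\kappa\notin\CC$ be such an end. It is definable, so it is not a limit of any $\CC_j$. By saturation there are $\gamma<\kappa<\gamma'$ with no member of $\CC$ between $\gamma$ and $\gamma'$. Then $[\gamma,\gamma']$ is contained in $X$ or disjoint from $X$, which is absurd.
\end{proof}

\begin{fact}[Schlichting \cite{Sch}, Bergman--Lenstra \cite{BL}; see {\cite[Theorem 4.2.4]{Wag}}]\label{F:Sch}
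Let $\mathcal U$ be a non-empty family of subgroups of a group $G$, such that the indices $[U:U\cap U']$ for $U,U'\in\mathcal U$ have a common finite bound. Then some subgroup of $G$ is commensurable with the members of $\mathcal U$ and is invariant under every automorphism of $G$ that permutes $\mathcal U$.
\end{fact}

\section{Orbit Sorts and Reduction to One Variable}
In this section we define the new sorts, and we show that a condition on definable subsets of $K$ implies elimination of imaginaries in them.

\begin{defi}\label{D:orbit}
Suppose given the following data, all without parameters:
\begin{itemize}
\item a groupoid $\GG$ definable in $T_0\eq$, with objects $\Ob$ and arrows $\Ar$, and an $L_0$-definable surjection $\rho:R\to\Ar$ from a set $R$ of real tuples;
\item a set $V$ definable in $T\eq$, an $L$-definable map $\pi:V\to\Ob$, and an $L$-definable partial map $\mu:R\times V\dashrightarrow V$.
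\end{itemize}
Call $x\in V$ regular if $\pi(x)\in\Ob(P)$ and the following holds for every $g\in\Ar(P)$ with source $\pi(x)$. The element $\mu(r,x)$ is defined for all $r\in R(P)$ with $\rho(r)=g$, does not depend on $r$, and lies over the target of $g$. We denote this element by $g*x$.

Let $W$ be the set of regular $x$ such that, for all such $g$, the element $g*x$ is regular, $h*(g*x)=(hg)*x$ for all composable $h\in\Ar(P)$, and $g*x=x$ exactly when $g$ is an identity arrow. Then $\GG(P)$ acts freely on $W$. The quotient $W/\GG(P)$ is called an \textbf{orbit sort}.
\end{defi}

\begin{exmp}
If $G$ is a group $\emptyset$-definable in $T_0\eq$, then $G(P)\backslash G(K)$ is an orbit sort with one object. This covers $K/P$, $K^\times/P^\times$, and the analogous quotients of the residue field and the value group. Another example is $\mathrm{GL}_n(\OO_0\cap P)\backslash\mathrm{GL}_n(K)$.
\end{exmp}

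\begin{defi}
A definable set $Y\subseteq M^L$ is \textbf{small} if there is an $L$-formula $\theta(x,y,m)$, with a finite bound on the size of the sets $\theta(M,s,m)$, such that $Y\subseteq\bigcup_{s\in P(M)^n}\theta(M,s,m)$. For finite $A\subseteq M\eq$, let $\scl(A)\subseteq M^L$ be the union of the small $A$-definable sets.
\end{defi}

For a fixed $\theta$ and a fixed bound, the existence of $m$ is a first-order condition. So membership in $\scl(A)$ does not depend on the ambient model.

\begin{lemma}\label{L:scl}
Let $A$ and $A'$ be finite sets of imaginaries.
\begin{enumerate}
\item An element $c\in\MM^L$ lies in $\scl(A)$ if and only if, for some finite real tuple $m$, all $A$-conjugates of $c$ lie in $\acl(mP)$. In particular $\scl(A)$ contains $P$ and is closed under $\acl$.
\item If $m\in M$ is full, then $\scl(m)=\acl(mP(M))$ in $M^L$.
\item If $A'\subseteq\dcl_P(A\cup\scl(A))$, then $\scl(A')\subseteq\scl(A)$.
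\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is compactness. For (2), Lemma~\ref{L:full} shows that a parameter witnessing the smallness of an $m$-definable set can be found in $\gen{mP(M)}$.

For (3), work in $\MM$ and take a full $m$ with $A\subseteq\dcl_P(m)$. Let $\sigma\in\Aut(\MM/A)$. By (2), $\sigma(A')$ is definable over a full tuple $m'$ from the model $\gen{mP}$. Hence $\sigma(\scl(A'))\subseteq\scl(m')\subseteq\acl(mP)$, and (1) applies.
\end{proof}

\begin{defi}\label{D:step}
Let $M\models T_P$ and let $A\subseteq M\eq$ be finite. A \textbf{step from $M$ over $A$} is a pair $(N,w)$, with $M\prec N$ and $w$ a finite tuple from $N^L$, such that:
\begin{enumerate}
\item there are real subtuples $t\subseteq z\subseteq w$ with $N=\gen{Mz}$ and $P(N)=\gen{P(M)t}$;
\item the $L$-type $\tp(w/M)$ is $L$-definable over an element of $\scl(A)\cap M^L$.
\end{enumerate}
An $A$-definable set $X$ is \textbf{accessible} over $A$ if there is a finite sequence of successive steps $(N_i,w_i)$, starting from $M$, with the $i$-th step over $Aw_1\dots w_{i-1}$, such that the last tuple contains an element of $X$.

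We say that $T_P$ satisfies $(\ast)$ if, for all such $M$ and $A$, every non-empty $A$-definable subset of $K$ is accessible over $A$.
\end{defi}

The case $N=M$ is allowed, so choosing an element of $\scl(A)$ is a step. The next lemma is the main point of this section.

\begin{lemma}\label{L:compose}
Let $(N,w)$ be a step from $\MM$ over $A$, with $p:=\tp(w/\MM)$ definable over $d\in\scl(A)$.
\begin{enumerate}
\item For $\sigma\in\Aut(\MM/d)$, the map $\sigma\cup\mathrm{id}_w$ extends to an $L$-automorphism of $N$, and every such extension is an $L_P$-automorphism.
\item If $b\in\scl(Aw)\cap N^L$, then $\tp(wb/\MM)$ is definable over an element of $\scl(A)$.
\item If $(N',w')$ is a step from $N$ over $Aw$, then $(N',ww')$ is a step from $\MM$ over $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $t$ and $z$ be as in Definition~\ref{D:step}.

(1) Since $\sigma$ fixes $p$, the map is $L$-elementary. So it extends to $\acl(\MM w)=N^L$. Any extension preserves $\gen{Pt}=P(N)$.

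(2) Let $\theta(y,w,m)$ be an algebraic $L$-formula isolating $\tp(b/\MM w)$. Put $m'\sim m''$ if $\theta(N,w,m')=\theta(N,w,m'')$. This equivalence relation on $\MM$ is $L$-definable over $d$. Let $g\in\MM^L$ be the class of $m$. For $u\in\MM$, an $L$-formula $\varphi(w,b,u)$ holds if and only if
\[
\forall y\,\bigl(\theta(y,x,m')\to\varphi(x,y,u)\bigr)\in p(x)
\]
for some, or equivalently all, $m'$ in the class $g$. So $\tp(wb/\MM)$ is definable over $dg$. It remains to prove that $g\in\scl(A)$.

Choose a full $n\in\MM$ with $A\subseteq\dcl_P(n)$, $d\in\dcl(n)$ and $w\in\acl(nz)$. By Lemma~\ref{L:scl}, we have in $N^L$
\[
\scl(Aw)\subseteq\scl(nz)=\acl(nzP(N))=\acl(nwP).
\]
Let $\sigma\in\Aut(\MM/Ad)$. Each element of $\theta(N,w,\sigma m)$ is the image of $b$ under some extension of $\sigma\cup\mathrm{id}_w$. By (1), it therefore lies in $\scl(Aw)$. Hence $\theta(N,w,\sigma m)$ is contained in a finite set $\eta(N,w,n,s)$, for an $L$-formula $\eta$ and a tuple $s$ from $P$.

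Consider the classes of those $m'\in\MM$ for which $\theta(N,w,m')\subseteq\eta(N,w,n,s)$. There are finitely many of them, because a finite set has finitely many subsets. They form a set which is $L$-definable over $dns$ and contains $\sigma g$. Thus $\sigma g\in\acl(nP)$. By Lemma~\ref{L:scl}, $g\in\scl(Ad)=\scl(A)$.

(3) The first condition of Definition~\ref{D:step} is clear. Suppose $\tp(w'/N)$ is definable over $b\in\scl(Aw)$. Composing its defining scheme with that of $\tp(wb/\MM)$, given by (2), yields the second condition.
\end{proof}

\begin{prop}\label{P:weak}
Assume $(\ast)$. Let $e\in\MM\eq$ and $\Omega:=\scl(e)\subseteq\MM^L$. There is $d\in\Omega$ such that:
\begin{enumerate}
\item $e\in\dcl_P(d)$;
\item $\Omega=\acl(dP)$;
\item every $L$-elementary permutation of $\Omega$ fixing $dP$ pointwise is $L_P$-elementary.
\end{enumerate}
\end{prop}
\begin{proof}
Write $e$ as a class of an $\emptyset$-definable equivalence relation on real tuples. Let $X$ be the product of this class with a non-empty $\emptyset$-definable set of full tuples. Apply $(\ast)$ to the coordinates of $X$ one after another, and compose the steps by Lemma~\ref{L:compose}(3). We obtain a step $(N,w)$ from $\MM$ over $e$ such that $w$ contains some $a\in X(N)$. So $a$ is full and $e\in\dcl_P(a)$. We may assume $a\subseteq z$. Let $p:=\tp(w/\MM)$ be definable over $d\in\Omega$.

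An automorphism of $\MM$ fixing $d$ extends to an automorphism of $N$ fixing $a$, so it fixes $e$. This proves (1).

Let $b\in\Omega$. Then $b\in\scl(a)=\acl(aP(N))\subseteq\acl(zP)$. Take an algebraic $L$-formula $\theta(y,z,s)$ satisfied by $b$, with $s$ from $P$. Its solutions in $\MM^L$ form a finite set, which is $L$-definable over $ds$ because $p$ is definable over $d$. This proves (2).

Let $u$ be as in (3). Since $p$ is definable over $d$, the map $u\cup\mathrm{id}_z$ is $L$-elementary. Its domain lies in $\acl(zP)$, so it extends to an $L$-automorphism of $F:=\gen{zP}$. This automorphism preserves $\gen{Pt}=P(N)$. As $F\prec N$ by Lemma~\ref{L:full}, the map $u$ is $L_P$-elementary.
\end{proof}

\begin{prop}\label{P:dcl}
Assume $(\ast)$. For every $e\in\MM\eq$ there is $c\in\MM^L$ such that $e\in\dcl_P(c)$ and every $e$-conjugate of $c$ lies in $\dcl(cP)$.
\end{prop}
\begin{proof}
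Take $d$ and $\Omega$ as in Proposition~\ref{P:weak}, and let $Y$ be the set of $e$-conjugates of $d$. Each $d'\in Y$ has the same three properties as $d$. Let $U_{d'}$ be the profinite group of $L$-elementary permutations of $\Omega$ that fix $d'P$ pointwise. Let $G$ be the group generated by all the $U_{d'}$. An element of $U_{d'}$ is $L_P$-elementary and fixes $d'$, over which $e$ is definable. Hence $G$ preserves $Y$.

For $d',d''\in Y$ we have $d''\in\acl(d'P)$. By compactness, the number of $L$-conjugates of $d''$ over $d'P$ is bounded independently of $d'$ and $d''$. So the indices $[U_{d'}:U_{d'}\cap U_{d''}]$ are bounded. The group $\Aut(\MM/e)$ acts on $G$ by conjugation and permutes the $U_{d'}$. By Fact~\ref{F:Sch}, it normalizes a subgroup $H\leq G$ commensurable with $U_d$.

The closure of $H\cap U_d$ in $U_d$ has finite index, so it is open. It therefore contains the stabilizer $U'\leq U_d$ of some finite tuple $\bar d$ from $\Omega$, which we take to begin with $d$. The orbit $H\bar d$ is finite. Let $c\in\Omega$ be its code. Every tuple in this orbit begins with an element of $Y$, so $e\in\dcl_P(c)$.

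The group $H$ fixes $cP$. Conversely, an $L$-elementary permutation of $\Omega$ fixing $cP$ lies in $HU'$, so it fixes every element fixed by $H$. Since $\Omega=\acl(cP)$, the set of fixed points of $H$ is exactly $\dcl(cP)$. This set is therefore invariant under $\Aut(\MM/e)$.
\end{proof}

\begin{thm}\label{T:criterion}
If $T_P$ satisfies $(\ast)$, then every imaginary is interdefinable with an element of an orbit sort.
\end{thm}
\begin{proof}
Let $e$ and $c$ be as in Proposition~\ref{P:dcl}, and write $e=\Phi(c)$ with $\Phi$ an $\emptyset$-definable function. If $x$ and $x'$ realize $\tp_P(c)$ and $\Phi(x)=\Phi(x')$, then $x'\in\dcl(xP)$. By compactness, there are an $\emptyset$-definable set $D\ni c$ and a family of partial maps $(f_s)_{s\in K^n}$, which is $L$-definable without parameters, such that
\[
S_{x,x'}:=\{s\in P^n\mid f_s(x)=x'\}
\]
is non-empty whenever $x,x'\in D$ and $\Phi(x)=\Phi(x')$. (Finitely many families are merged into one using $0,1\in P$.) Let $[x]$ be the fiber of $\Phi|_D$ through $x$. The code of $[c]$ is interdefinable with $e$.

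Regard $[x]$ as a structure whose relations are the graphs of the $f_s$, for $s\in P^n$, restricted to $[x]$. Every point generates this structure. So for $x,y\in D$ there is at most one isomorphism $([x],x)\to([y],y)$, namely $f_s(x)\mapsto f_s(y)$. It exists if and only if $S_{x,x}=S_{y,y}$ and $Q_x=Q_y$, where
\[
Q_x:=\{(s,s',s'')\in P^{3n}\mid f_s(x),f_{s''}(x)\in[x]\text{ and }f_{s'}(f_s(x))=f_{s''}(x)\}.
\]
By stable embeddedness and compactness, there are $\emptyset$-definable maps $\beta$ and $\alpha$ with values in $P\eq$, such that $\beta(x)$ codes $(Q_x,S_{x,x})$ and, for $x'\in[x]$, $\alpha(x,x')$ codes $(Q_x,S_{x,x},S_{x,x'})$. They classify the structures $([x],x)$ and $([x],x,x')$ up to isomorphism.

Take the image of $\beta$ as objects and the image of $\alpha$ as arrows. Let $\alpha(x,x')$ go from $\beta(x)$ to $\beta(x')$, and put $\alpha(x',x'')\,\alpha(x,x'):=\alpha(x,x'')$. By uniqueness of the pointed isomorphisms, this is a well-defined groupoid. For the same reason, given $y\in D$ and an arrow $g=\alpha(x,x')$ with source $\beta(y)$, there is a unique $g*y\in[y]$ with $\alpha(y,g*y)=g$. It equals $f_s(y)$ for every $s\in S_g:=S_{x,x'}$. This defines a free action on $D$ whose orbits are the sets $[x]$.

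The structure induced on $P$ is its $L_0$-structure. So our groupoid is $\GG(P)$ for a groupoid $\GG$ which is $\emptyset$-definable in $T_0\eq$, and the relation $s\in S_g$ is $L_0$-definable as well. Let $R$ be the set of pairs $(r,s)$, where $r$ is a real tuple representing an arrow $g=:\rho(r,s)$ and $s\in S_g$. Let $V$ be the product of the sort of $c$ with $\Ob$, let $\pi$ be the second projection, and put
\[
\mu\bigl((r,s),(x,b)\bigr):=\bigl(f_s(x),\ \text{target of }\rho(r,s)\bigr).
\]
The map $x\mapsto(x,\beta(x))$ sends $D$ into $W$ and sends each $[x]$ onto an orbit. Hence $e$ is interdefinable with an element of $W/\GG(P)$.
\end{proof}

\section{Pairs of Valued Fields}
In this section we are in case (V), and we verify $(\ast)$. We begin by choosing one valuation from the chain \eqref{eq:chain}, so that all the pairs can be treated together.

Call the pair \textbf{split} if $\OO_{-1}=\OO_1$ and the residue field extension for $v_0$ is trivial. Put $v:=v_2$ in the split case and $v:=v_{-1}$ otherwise. Let $\OO$, $\mm$, $\Gamma$, $k$ be the ring, maximal ideal, value group and residue field of $v$ on $K$. Let $\Gamma_P$ and $k_P$ be the value group and residue field of $v$ on $P$. Let $\DD$ consist of $\Gamma$ and the convex subgroups $v(\OO_i^\times)$ for $\OO_i\supseteq\OO$. For $i=1,2$, put $\Delta_i:=\Gamma$ in the split case and $\Delta_i:=v(\OO_i^\times)$ otherwise. No member of $\DD$ lies strictly between $\Delta_1$ and $\Delta_2$.

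\begin{lemma}\label{L:v}
The valuation $v$ has the following properties.
\begin{enumerate}
\item $\Gamma$ is non-trivial and divisible. Either $K$ is algebraically closed, or $v$ is henselian of residue characteristic $0$.
\item $K/P$ is separated for $v$.
\item $\Delta_2=\Gamma_P\oplus\Delta_1$, and $\Gamma_P$ is trivial or o-minimal.
\item If $k=k_P$, then $\Delta_1\neq0$. If $k\neq k_P$, then $K$ is algebraically closed and $v=v_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Fact~\ref{F:V}(3), an element of $v_0K$ determines a cut in $v_0P$ which is definable in $P$. If $v_0P$ is divisible, each element of its convex hull is therefore infinitesimally close to an element of $v_0P$. If it is a $\mathbb Z$-group, it is convex in $v_0K$, and the pair is split.

Suppose the pair is split. Then $v_0P$ is convex. Given $x\in\OO_2\setminus P$, separatedness provides $c\in P$ maximizing $v_0(x-c)$. The residue fields agree, so $v_0(x-c)\notin v_0P$, and hence $x-c\in\mm_2$. Thus $\OO=P\oplus\mm$ and $\OO\neq K$. All assertions follow, since a separated basis remains separated under coarsening.

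Suppose the pair is not split. Then (1) is clear and (3) follows from the first paragraph. If $K$ is algebraically closed, then $v=v_0$, and (2) and (4) are immediate. Let $K$ be real closed. Then $v$ is definable in the pair and agrees with $v_0$ on $P$. So $(K,P)$ is also a stably embedded pair for $v$, which gives (2). An element of $k$ determines a bounded definable cut in $k_P$. Since $k$ has no non-zero element infinitesimal with respect to $k_P$, we get $k=k_P$. If $\Delta_1$ were trivial, the pair would then be split.
\end{proof}

Balls refer to $v$, and $B(x,\gamma)$ is the closed ball of radius $\gamma\in\Gamma$ around $x$. The elements of $1+\mm$ are $n$-th powers for all $n$, and they are units of every $\OO_i$. So the atomic formulas of Fact~\ref{F:QE} only depend on the values of polynomials modulo $1+\mm$.

\begin{lemma}\label{L:approx}
Let $m\in\MM$ be full and $F:=\gen{mP}$.
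\begin{enumerate}
\item All points of a closed ball disjoint from $F$ have the same $L_P$-type over $F$.
\item If $x\notin F$, the set $v(x-F)$ has a maximum or has countable cofinality.
\end{enumerate}
\end{lemma}
\begin{proof}
For non-zero $f\in F[X]$, let $C_f$ be the finite set of roots in $F$ of $f$ and of its non-zero iterated derivatives. We claim that if a closed ball $b$ is disjoint from $C_f$, then $f(y)\in f(x)(1+\mm)$ for all $x,y\in b$.

It suffices to show that no root of $f$ in the algebraic closure of $K$ lies in $b$. This is clear if $K$ is algebraically closed. Otherwise, suppose that $f$ has $j\geq1$ roots in $b$, counted with multiplicity. After an affine change of variable and a rescaling, $b=\OO$ and $f\in\OO[X]$ has a reduction of degree $j$. The residue characteristic is $0$, so $f^{(j-1)}$ has a reduction of degree $1$. By Hensel's lemma, the original $f^{(j-1)}$ has a root in $b\cap K$. This root lies in $F$, hence in $C_f$, a contradiction.

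Part (1) follows from the claim, Fact~\ref{F:QE} and Lemma~\ref{L:full}.

For (2), assume there is no maximum. Let $E_n\subseteq F[X]$ be the $P$-span of the monomials of degree at most $n$ in $m$ and $X$. Evaluation at $x$ is injective on $E_n$. So $E_n$ has a basis $(f_i)$ such that $(f_i(x))$ is separated over $P$. Choose $c_n\in F$ strictly closer to $x$ than all elements of $\bigcup_iC_{f_i}$. For non-zero $f=\sum p_if_i\in E_n$ and $y\in B(x,v(x-c_n))$, the claim gives
\[
v(f(y)-f(x))>\min_i v(p_if_i(x))=v(f(x)).
\]
Hence $f(y)\neq0$. Every $c\in F$ is a root of a non-zero element of some $E_n$, and then $v(x-c)<v(x-c_n)$.
\end{proof}

For $\Delta\in\DD$, $c\in K$ and $\lambda\in\Gamma$, the \textbf{$\Delta$-closed ball} and, if $\Delta\neq\Gamma$, the \textbf{$\Delta$-open ball} with these data are
\[
\{x\mid v(x-c)+\Delta\geq\lambda+\Delta\}\quad\text{and}\quad\{x\mid v(x-c)+\Delta>\lambda+\Delta\}.
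\]
We call them \textbf{generalized balls}. The terms closed ball and open ball still refer to $\Delta=0$.

Let $F\models T$ and $c\in F$. Let $a$ lie in an $L$-elementary extension of $F$, and suppose that $v(a-c)\notin\Gamma(F)$ and that $a-c$ is an $n$-th power for all $n$. Every non-zero polynomial in $a-c$ over $F$ has a unique term of least value. This has two consequences.
\begin{itemize}
\item[(G1)] The type $\tp(a/F)$ is determined by the position of $v(a-c)$ relative to the cosets $\lambda+\Delta$, for $\lambda\in\Gamma(F)$ and $\Delta\in\DD$.
\item[(G2)] The field $\gen{Fa}$ has residue field $k(F)$ and value group $\Gamma(F)\oplus\mathbb Q\,v(a-c)$.
\end{itemize}
Now let $B\ni c$ be a generalized ball over $F$ which is not a closed ball. Its \textbf{generic type} says that $x\in B$, that $x$ lies in no closed subball of $B$ defined over $F$, and that $x-c$ is an $n$-th power for all $n$. This type is consistent since $\Gamma$ is divisible, and it is complete by (G1). It is definable, because the term of least value depends definably on the coefficients. It does not depend on $c$, so it is definable over $\code B$.

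If $k\neq k_P$, we also use the generic type of a closed ball $b=c+d\OO$. It says that $x\in b$ and that the residue of $(x-c)/d$ is not in $k(F)$. By Lemma~\ref{L:v}(4) and Fact~\ref{F:QE}, it is complete and definable over $\code b$.

\begin{lemma}\label{L:steps}
Let $M\models T_P$, and let $B$ be a generalized ball over $M$ with $\code B\in\scl(A)$.
\begin{enumerate}
\item If $k\neq k_P$, $B$ is a closed ball and $a$ realizes its generic type over $M$, then $\gen{Ma}$, with predicate $P(M)$, and the tuple $a$ form a step over $A$.
\item If $B$ is not a closed ball, then at most two steps lead to a model $N$ and the code of a closed ball $b$ with $B(M)\subseteq b\subseteq B(N)$.
\item If $B$ is an open ball, then finitely many steps lead to a point of $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the following test. Let $N$ be an $L$-elementary extension of $M$, and let $P'\supseteq P(M)$ be a relatively algebraically closed subfield of $N$. Suppose that:
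\begin{itemize}
\item[(a)] $(N,P')$ is a stably embedded pair, and $\tp_{L_0}(M/P')$ is definable over $P(M)$;
\item[(b)] $\Delta_2(N)=vP'\oplus\Delta_1(N)$;
\item[(c)] $N$ and $P'$ have the same residue field if and only if $M$ and $P(M)$ do.
\end{itemize}
By (b) and (c), the rings $\OO_i(N)$ are those defined by the pair $(N,P')$, and the alternatives of Fact~\ref{F:V}(2) are decided as in $M$. So $M\prec(N,P')$ by Fact~\ref{F:V}(4).

Condition (a) is automatic if $N=\gen{Ma}$, $\tp(a/M)$ is definable and $P'=P(M)$. Indeed, every tuple of $N$ then has a definable type over $M$, and Fact~\ref{F:V}(3) applies in $M$. This proves (1), where the value group does not grow.

For (2), let $B$ be given by $c$, $\lambda$ and $\Delta$. Let $a$ realize its generic type, and put $N:=\gen{Ma}$ and $\delta:=v(a-c)-\lambda$. If $B$ is $\Delta$-open, then $\delta$ lies above $\Delta(N)$ and below all elements of $\Gamma(M)$ that lie above $\Delta$. If $B$ is $\Delta$-closed, then $-\delta\in\Delta(N)$ lies above $\Delta(M)$. In both cases $\delta$ is not archimedean equivalent to an element of $\Gamma(M)$. By (G2), for each $\Delta'\in\DD$,
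\begin{equation}\label{eq:delta}
\Delta'(N)=\begin{cases}\Delta'(M)\oplus\mathbb Q\delta&\text{if }\delta\in\Delta'(N),\\ \Delta'(M)&\text{otherwise.}\end{cases}
\end{equation}

\emph{Case 1: $\delta\notin\Delta_2\setminus\Delta_1$.} By \eqref{eq:delta} and (G2), the test applies with $P'=P(M)$. The ball $b:=B(a,v(a-c))$ does not depend on the choice of $c\in B(M)$. So $\tp(a,\code b/M)$ is definable over $\code B$, and we have the required step.

\emph{Case 2: $\delta\in\Delta_2\setminus\Delta_1$.} Then $\Gamma_P\neq0$, and $B$ is $\Delta_1$-open or $\Delta_2$-closed. We discard $a$ and enlarge the predicate instead. Let $t$ realize over $M$ the generic type of the generalized ball of the same kind with $c=0$ and $\lambda=0$. Put $N:=\gen{Mt}$ and $P':=\gen{P(M)t}$.

Since $\Delta_2=\Gamma_P\oplus\Delta_1$ and $\Gamma_P$ is divisible, $\tp(t/M)$ is finitely satisfiable in $P(M)$. So the $L_0$-type of $M$ over $P(M)t$ is the definable extension of its type over $P(M)$. The same then holds over the algebraic closure $P'$. As $N$ is algebraic over $MP'$, this gives (a). Conditions (b) and (c) follow from (G2) and \eqref{eq:delta}, with $v(t)$ in place of $\delta$. Thus $M\prec(N,P')$.

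Let $B'$ be the $\Delta_1$-closed ball with data $c$ and $\lambda+v(t)$. Then $B(M)\subseteq B'\subseteq B(N)$, and $\tp(t,\code{B'}/M)$ is definable over $\code B$ and $\lambda+\Delta_1$. The element $\lambda+\Delta_1$ belongs to $(\lambda+\Delta_2)/\Delta_1$. This set is $\code B$-definable, and it is small by Lemma~\ref{L:v}(3). So we have made a step over $A$. If $\Delta_1=0$, take $b:=B'$. Otherwise $B'$ falls under Case 1, and one more step suffices.

For (3), if $\Delta_1\neq0$ then an open ball falls under Case 1, which produces the point $a$. If $\Delta_1=0$, then $k\neq k_P$ by Lemma~\ref{L:v}(4), and we apply (2) followed by (1).
\end{proof}

\begin{lemma}\label{L:Gamma}
Let $m\in\MM$ be full and $F:=\gen{mP}$. Each end of a convex component of an $F$-definable subset of $\Gamma$ is an end of a coset $\lambda+\Delta$, with $\lambda\in\Gamma(F)$ and $\Delta\in\DD$.
\end{lemma}
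\begin{proof}
We apply Lemma~\ref{L:cuts} to the set $\CC$ of ends of these cosets. Suppose $\gamma\neq\gamma'$ are not separated by $\CC$. Then they are not in $\Gamma(F)$. By saturation, they are the values of elements which are $n$-th powers for all $n$. These elements have the same $L_P$-type over $F$, by (G1) and Lemma~\ref{L:full}. This is the first hypothesis.

The field $F$ has finite transcendence degree over $P$, so $\Gamma(F)/\Gamma_P$ is countable. Hence $\CC$ is a countable union of sets $\CC_j$, each consisting of the upper ends, or of the lower ends, of the cosets $\lambda+\gamma+\Delta$, where $\lambda$ and $\Delta$ are fixed and $\gamma$ ranges over $\Gamma_P$.

Suppose that a definable cut $\kappa$ is a left limit of $\CC_j$. Then $\CC_j$ is infinite, so $\Gamma_P\neq0$ and $\Delta\subseteq\Delta_1$. The $\gamma\in\Gamma_P$ whose cut lies below $\kappa$ form a non-empty definable initial segment with no maximum. By o-minimality, this segment is $(-\infty,\gamma_0)$ for some $\gamma_0\in\Gamma_P$, or it is all of $\Gamma_P$. Accordingly, $\kappa$ is the lower end of $\lambda+\gamma_0+\Delta_1$ or the upper end of $\lambda+\Delta_2$. Right limits are symmetric.
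\end{proof}

\begin{thm}[Theorem~\ref{T:A}]
In case \textup{(V)}, $T_P$ satisfies $(\ast)$. Hence every imaginary is interdefinable with an element of an orbit sort.
\end{thm}
\begin{proof}
Let $X\subseteq K$ be non-empty and definable over a finite $A\subseteq M\eq$. We may assume $M\prec\MM$. Take a full $m\in M$ with $A\subseteq\dcl_P(m)$, and put $F:=\gen{mP}$.

By Lemma~\ref{L:approx}(2) and saturation, every $x\notin F$ lies in a closed ball disjoint from $F$. By Lemma~\ref{L:approx}(1), the points of $X$ that are not interior points all lie in $F$, so they form a small set. If this set is non-empty, we are done. So assume that $X$ is open.

Let $\mathcal S$ be the set of closed balls having a maximal open subball contained in $X$. For $x\in K$ put $J_x:=\{\gamma\mid B(x,\gamma)\in\mathcal S\}$. This set is non-empty for $x\in X$. Let $\mathcal B$ be the family of all sets
\[
B=\bigcup_{\gamma\in I}B(x,\gamma),\qquad x\in K,\quad I\text{ a convex component of }J_x .
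\]

\emph{Claim. Every $B\in\mathcal B$ is a generalized ball over $F$.}

Suppose first that $B\cap F=\emptyset$. Let $I^*\supseteq I$ be the set of $\gamma$ with $\gamma>v(x-F)$. By Lemma~\ref{L:approx}(1), all points of $B^*:=\bigcup_{\gamma\in I^*}B(x,\gamma)$ have the same type over $F$. Since $B$ meets $X$, we get $B^*\subseteq X$. Hence $I^*\subseteq J_x$, and so $I=I^*$. If $v(x-F)$ has a maximum $\delta$, then $B^*$ is a maximal open subball of $B(x,\delta)$. Then $\delta\in J_x$, although $I$ is a component. If there is no maximum, the definable initial segment $\Gamma\setminus I$ has no maximum and has countable cofinality, by Lemma~\ref{L:approx}(2). This contradicts saturation.

So there are $\gamma_0\in I$ and $c\in F\cap B(x,\gamma_0)$. For $\gamma\leq\gamma_0$ we have $B(x,\gamma)=B(c,\gamma)$. Thus $I$ has the same lower end as a component of the $F$-definable set $J_c$. The claim now follows from Lemma~\ref{L:Gamma}.

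\smallskip
The family $\mathcal B$ is invariant over $A$. By the claim and Lemma~\ref{L:scl}(1), the codes of its members lie in $\scl(A)$. Choose $x$, $I$ and $B$ defined over $M$. If $B$ is a closed ball, then $I$ has a minimum and $B\in\mathcal S$. Otherwise, Lemma~\ref{L:steps}(2) leads to a closed ball $b$ with $B(M)\subseteq b\subseteq B(N)$. Its radius lies in $I(N)$, so $b\in\mathcal S$. After renaming $M$, $A$, $\MM$, $m$ and $F$, we may assume that $A$ contains the code of a ball $b\in\mathcal S$.

Let $U$ be the non-empty set of maximal open subballs of $b$ contained in $X$. Let $U'$ be the set of the other maximal open subballs of $b$. If $U$ is small, choose a member of $U(M)$ and apply Lemma~\ref{L:steps}(3).

Suppose that $U$ is not small. Then $k\neq k_P$, and some member of $U$ is disjoint from $F$. Its points realize the generic type of $b$ over $F$. By Lemma~\ref{L:full}, all realizations of this type in $\MM$ lie in $X$. So every member of $U'$ meets $F$, and $U'$ is small. Take the step $(N,a)$ of Lemma~\ref{L:steps}(1). Since $P(N)=P(M)$, Lemma~\ref{L:scl}(2) gives $U'(N)\subseteq M^L$. The maximal open subball of $b$ containing $a$ is not defined over $M$, so it belongs to $U$. Hence $a\in X$.

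This proves $(\ast)$, and Theorem~\ref{T:criterion} applies.
\end{proof}

If $K$ is algebraically closed and $v_0K=v_0P$, then $T$ is $\mathrm{ACVF}$, whose imaginaries are classified in \cite{HHM}. For the remaining algebraically closed pairs, the argument of \cite{Joh} adapts to $T$ as follows. In equicharacteristic zero, much more general results of this kind are proved in \cite{RV}.

\begin{prop}\label{P:modules}
Suppose that $K$ is algebraically closed. Then every imaginary of $T$ is interdefinable with a finite set of tuples of codes of modules $g(I_1\oplus\dots\oplus I_n)\subseteq K^n$, where $g\in\mathrm{GL}_n(K)$ and each $I_j$ is $0$, $K$, some $\OO_i$ or some $\mm_i$.
\end{prop}
\begin{proof}
We work in $T$. By Fact~\ref{F:QE}, a definable subset of $K$ is a Boolean combination of points and of balls for the $v_i$. If it is non-empty, its canonical decomposition into Swiss cheeses provides a type in it which is definable over the algebraic closure of its code. The same then holds for subsets of $K^n$, by induction on $n$. So it suffices to code definable types by modules of the stated form \cite{Hr14,Joh}.

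Let $a$ realize a definable type over $K$, and let $E$ be the space of polynomials over $K$ of degree at most $d$. Put $E_0:=\{f\in E\mid f(a)=0\}$ and
\[
R_i:=\{\phi\in\mathrm{End}_K(E)\mid v_i((\phi f)(a))\geq v_i(f(a))\text{ for all }f\in E\}.
\]
The theory $T$ has a spherically complete model. By transfer, the definable valuation $f\mapsto v_0(f(a))$ on $E/E_0$ has a separated basis, and this basis is separated for every $v_i$. Lift it to $E$ and add a basis of $E_0$. In this basis, $R_i$ is defined by requiring each matrix entry to lie in a definable $\OO_0$-submodule of $K$. So $R_i$ has the stated form. The same description shows that, for $f\neq0$, we have $v_i(h(a))\geq v_i(f(a))$ if and only if $h\in R_if$. By Fact~\ref{F:QE}, the modules $E_0$ and $R_i$, for all $d$ and $i$, code the type.
\end{proof}

\section{Tame Pairs of O-minimal Fields}
In this section we are in case (O). By weak o-minimality, every non-empty $L$-definable set $C\subseteq K$ has a \textbf{top type}. It consists of the $L$-formulas true on a non-empty final segment of $C$, and it is definable over $\code C$. Let $r$ be the top type of $\OO$. A formula belongs to $r$ if and only if it holds for all sufficiently large elements of $P$.

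\begin{lemma}\label{L:osteps}
Let $M\models T_P$.
\begin{enumerate}
\item Let $t\models r|M$. If $\phi$ is an $L_0(M)$-definable function with $\phi(t)\in\OO$, then $\phi(t)-h(t)\in\mm$ for some $L_0(P(M))$-definable function $h$. Moreover, $M\prec(\gen{Mt},\gen{P(M)t})$.
\item If $\tp(a/M)$ is definable and $\gen{Ma}$ does not realize $r|M$, then $M\prec(\gen{Ma},P(M))$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For large $s\in P(M)$, let $h(s)$ be the element of $P(M)$ congruent to $\phi(s)$ modulo $\mm$. This function is $L_0$-definable in $P(M)$, and the formula $\phi(x)-h(x)\in\mm$ belongs to $r$. Also $h'(t)\in\OO$ for every $L_0(P(M))$-definable function $h'$. So the valuation ring of $\gen{Mt}$ is $\gen{P(M)t}\oplus\mm$, and Fact~\ref{F:O} applies.

(2) Let $u$ lie in the valuation ring of $\gen{Ma}$. Its cut in $P(M)$ is definable, so it is at $\pm\infty$ or at a point $p\in P(M)$. If $u\notin P(M)+\mm$, then one of $\pm u$ and $\pm(u-p)^{-1}$ realizes $r|M$. Hence the valuation ring is $P(M)\oplus\mm$, and Fact~\ref{F:O} applies again.
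\end{proof}

\begin{lemma}\label{L:ocuts}
Let $m\in\MM$ be full and $F:=\gen{mP}$. The ends of each convex component of an $F$-definable subset of $K$ are $L(F)$-definable.
\end{lemma}
\begin{proof}
The $L(F)$-definable cuts form at most $|T|$ families, each $L(m)$-definable and indexed by a definable subset of some $P^n$. The first hypothesis of Lemma~\ref{L:cuts} follows from weak o-minimality and Lemma~\ref{L:full}. For the second, by symmetry, it suffices to prove the following statement. If $D\subseteq P^n$ is definable and $(Z_s)$ is an $L(F)$-definable family such that $Z_s$ is an initial segment of $K$ for $s\in D$, then $Z:=\bigcup_{s\in D}Z_s$ is $L(F)$-definable.

Let $n=1$ and $D\neq\emptyset$. The sets $D_s:=\{s'\in D\mid Z_{s'}\supseteq Z_s\}$, for $s\in D$, form a definable chain of non-empty subsets of $P$. The point $p:=\sup_s\inf D_s\in P\cup\{\pm\infty\}$ lies in the closure of each of them. So one of the at most three $1$-types over $P$ that converge to $p$ contains every $D_s$. Call it $q$. Then $x\in Z$ if and only if $\{s\in P\mid x\in Z_s\}\in q$. If $q$ is realized, then $Z=Z_p$. Otherwise the condition says that $x\in Z_{u(y)}$ belongs to $r(y)$, where $u(y)$ is one of $\pm y$ and $p\pm y^{-1}$. This is an $L(F)$-definable condition on $x$.

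Let $n>1$. By induction, for each $s_1\in P$ the union over the fiber of $D$ above $s_1$ is $L(mP)$-definable. By compactness and definable choice in $P$, this union equals $Z'_{u(s_1)}$, for an $L(m)$-definable family $Z'$ and an $L_0(P)$-definable function $u$. Now apply the case $n=1$.
\end{proof}

\begin{prop}\label{P:ostar}
In case \textup{(O)}, $T_P$ satisfies $(\ast)$.
\end{prop}
\begin{proof}
Let $X\subseteq K$ be non-empty and definable over a finite $A\subseteq M\eq$. Let $I$ be a convex component of $X$ meeting $M$. By Lemmas~\ref{L:ocuts} and~\ref{L:scl}(1), $I$ is $L$-definable and $\code I\in\scl(A)$. Let $q$ be its top type and let $a\models q|M$. If $\gen{Ma}$ does not realize $r|M$, then Lemma~\ref{L:osteps}(2) gives the required step.

Otherwise, by exchange, $q=f_*r$ for an $L_0(M)$-definable function $f$ which is continuous and strictly monotone on an interval belonging to $r$. Let $t\models r|M$, and let $N:=\gen{Mt}$ be the extension of Lemma~\ref{L:osteps}(1). Put $C:=f(t+\mm)$. All elements of $t+\mm$ realize $r|M$, so $C\subseteq I(N)$. The type $\tp(t,\code C/M)$ is definable over the $r$-germ $g\in M^L$ of the map $x\mapsto\code{f(x+\mm)}$.

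We claim that $g\in\scl(\code I)$. For this we may assume $M=\MM$. Let $\sigma\in\Aut(\MM/\code I)$. Then $(\sigma f)_*r=q$, so $\phi:=f^{-1}\circ\sigma f$ preserves $r$. Take $h$ for $\phi$ as in Lemma~\ref{L:osteps}(1). Since $h$ is continuous at all large points of $P$, the formula $h(x+\mm)\subseteq h(x)+\mm$ belongs to $r$. It follows that $\phi(t+\mm)\subseteq\phi(t)+\mm$. The same argument for $\phi^{-1}$ gives equality. Therefore
\[
(\sigma f)(t+\mm)=f(h(t)+\mm).
\]
So $\sigma g$ is $L$-definable over $P$ and the parameters of $f$. The claim follows from Lemma~\ref{L:scl}(1). Thus $(N,(t,\code C))$ is a step over $A$.

Let $\varepsilon$ realize the top type of $\mm$ over $N$. For a suitable sign, $a':=f(t\pm\varepsilon)$ realizes the top type of $C$, which is definable over $\code C$. The convex hull of $P(N)$ makes $\gen{N\varepsilon}$ a model of $T$ extending $N$, in which $\varepsilon$ realizes the top type of $\mm$. This type is complete, so that convex hull is the valuation ring of $\gen{N\varepsilon}=\gen{Na'}$. In particular $\gen{Na'}$ does not realize $r|N$. By Lemma~\ref{L:osteps}(2), adjoining $a'\in X$ is a second step.
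\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:B}]
By Proposition~\ref{P:ostar} and Theorem~\ref{T:criterion}, $e$ is interdefinable with the code of an orbit $Y$ of some $\GG(P)$. Every non-empty $e$-definable subset of $Y$ determines $Y$, so its code is also interdefinable with $e$.

The theory $T_0$ has definable choice and eliminates imaginaries. Hence $\rho$ has a definable section, so the action is given by an $L$-definable map. Moreover, every non-empty $e$-definable subset of a sort of $P\eq$ has an $e$-definable point. Take such a point $b\in\pi(Y)$. The part of $Y$ over $b$ is a torsor under the automorphism group of $b$ in $\GG(P)$.

Among the $e$-definable subsets of this torsor which are orbits of definable subgroups, choose one, $Y'=G(P)*x$, with $G$ minimal. This is possible by the descending chain condition for groups definable in o-minimal structures. For an $L_P(e)$-formula $\varphi$, send $y\in Y'$ to the code in $P\eq$ of
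\[
\{(g,s)\in G(P)\times P^n\mid\varphi(g*y,s)\}.
\]
The fibers of this map are permuted transitively by $G(P)$, so each of them is an orbit of its stabilizer. One of them is $e$-definable. By minimality the map is constant. Thus all elements of $Y'$ have the same type over $eP$.

It remains to show that $G$ is torsion-free. Each sort of $\MM^L$ carries an automorphism-invariant linear order. Indeed, to an $L$-definable class in $K^n$ we attach a global $L$-type in it: take the top type of its projection to the first coordinate, then the top type of the projection of the resulting fiber, and so on. Distinct classes receive distinct types. These types are ordered lexicographically, because $1$-types in $T$ are convex.

Now let $g\in G(P)$ have finite order. There is an automorphism $\tau$ fixing $g$ with $\tau(x)=g*x$. Then $\tau^i(x)=g^i*x$ for all $i$, so the $\tau$-orbit of $x$ is finite. Since $\tau$ preserves a linear order, $\tau(x)=x$. The action is free, so $g=1$.
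\end{proof}

\begin{rmk}
Section~2 uses only two properties of the pair: Lemma~\ref{L:full}, and the fact that $P$ is a purely stably embedded elementary subfield. So Theorem~\ref{T:criterion} is available for any pair with these properties.

For $\mathrm{RCVF}$, for $\mathbb Q_p$ and for general o-minimal fields, our classification is relative to the imaginaries of $T$, for which we have not given explicit sorts. We also leave open whether the groupoids in Theorem~\ref{T:A} can be replaced by groups.
\end{rmk}

\end{document}
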